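\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\one}{\mathbf 1}
\newcommand{\Fin}{\operatorname{Fin}}

\title{Weak finiteness of Salem numbers: matching in an infinite graph of differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study greedy expansions in a Salem base $\beta$. A base is weakly finitary if every non-negative element of $\Z[1/\beta]$ is a difference of two numbers with finite expansions, the second of which may be taken arbitrarily small. Akiyama, Rao and Steiner showed that such a base is a Pisot or a Salem number, and left open whether the second case occurs. We prove that a Salem number of degree $d$ is weakly finitary whenever its distance to the nearest integer exceeds $12\beta^{-1/(d-2)}$. This covers almost all Salem numbers of each degree, and all sufficiently high powers of every Salem number. The property is deduced from matching: for $D\in\Z[\beta]$, the orbits of $u$ and $u+D$ meet for an open, dense set of points $u$. We also show that for every Salem number, each element of $\Z[\beta]$ has a finite expansion with integer digits of modulus at most $\lceil\beta\rceil$.
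\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Expansions of numbers in a non-integer base $\beta>1$ go back to R\'enyi and Parry (\cite{renyi}, \cite{parry}). They are produced by the map $T:[0,1)\to[0,1)$, $T(u)=\beta u-\lfloor\beta u\rfloor$: the \textit{greedy digits} of $u$ are the integers $\lfloor\beta T^{j-1}(u)\rfloor$, $j\ge1$. Let $\Fin(\beta)$ be the set of numbers $\beta^Nu$, $N\ge0$, for which $u\in[0,1)$ has only finitely many non-zero digits. In an integer base, sums and non-negative differences of such numbers are again in $\Fin(\beta)$. In other bases a carry may never end, and the equality $\Fin(\beta)=\Z[1/\beta]\cap[0,\infty)$ studied in \cite{frougny_solomyak} holds only for certain Pisot numbers. A more flexible substitute was introduced in \cite{hollander} and \cite{akiyama}. The base $\beta$ is called \textit{weakly finitary} if
\begin{enumerate}
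\item[(W)] for every $x\in\Z[1/\beta]\cap[0,\infty)$ and $\varepsilon>0$ there are $y,z\in\Fin(\beta)$ with $x=y-z$ and $z<\varepsilon$.
\end{enumerate}
For Pisot units, this property governs the tiling by Rauzy fractals (\cite{akiyama}) and the arithmetic coding of the associated toral automorphism (\cite{sidorov}).

In \cite{ars}, Akiyama, Rao and Steiner show that a weakly finitary base must be a Pisot or a Salem number. Recall that these are the algebraic integers $\beta>1$ whose other conjugates lie in the closed unit disc, with none on the unit circle in the Pisot case and at least one in the Salem case. They verify (W) for several classes of Pisot numbers, but for no Salem number. Barge later proved that every Pisot number is weakly finitary (\cite{barge}). This leaves the question of whether (W) characterises the Pisot numbers, and to our knowledge (W) has not been established in any Salem base. Greedy expansions in these bases are poorly understood in general. Schmidt's conjecture that all elements of $\mathbb Q(\beta)\cap[0,1)$ have eventually periodic expansions (\cite{schmidt}) remains open. The expansion of $1$ is known to be eventually periodic in degree four (\cite{boyd89}) and for a positive proportion of the powers of any Salem number (\cite{akiyama_hichri}).

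The present article answers the question in the negative. Write $\|\beta\|$ for the distance from $\beta$ to the nearest integer. We prove:

\begin{thm}\label{main_thm}
Let $\beta$ be a Salem number of degree $d$ satisfying
\begin{equation}\label{hyp}
\|\beta\|>12\,\beta^{-1/(d-2)}.
\end{equation}
Then $\beta$ is weakly finitary. Moreover, for each $D\in\Z[\beta]\cap(-1,1)$, the interval $[0,1)\cap[-D,1-D)$ has an open, dense subset of points $u$ such that $T^n(u)=T^n(u+D)$ for some $n\ge0$.
\end{thm}

Weak finiteness is therefore the typical behaviour of a Salem number:

\begin{thm}\label{freq_thm}
If $\beta$ is any Salem number, then $\beta^n$ is weakly finitary for all sufficiently large $n$. Furthermore, for each even $d\ge4$, the proportion of Salem numbers of degree $d$ in $(1,H]$ which are not weakly finitary is $O(H^{-1/(d-2)})$ as $H\to\infty$.
\end{thm}

Condition (\ref{hyp}) forces $\beta>24^{d-2}$, and we do not decide whether \emph{every} Salem number is weakly finitary. Property (W) implies that each element of $\Z[\beta]$ has a finite expansion with signed digits of modulus at most $\lfloor\beta\rfloor$. If one more digit of each sign is allowed, this consequence holds without any hypothesis:

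\begin{thm}\label{digit_thm}
Let $\beta$ be any Salem number. Every element of $\Z[\beta]$ is a finite sum $\sum_{j\in\Z}\epsilon_j\beta^j$ with integers $|\epsilon_j|\le\lceil\beta\rceil$. This is false if $\lceil\beta\rceil$ is replaced by $\lfloor\beta\rfloor-1$.
\end{thm}

This may be compared with Feng's theorem (\cite{feng}) that the values at $\beta$ of integer polynomials of height at most $m$ are dense in $\R$ if and only if $m>\beta-1$ and $\beta$ is not Pisot.

Our main tool is \textit{matching}, the merging of two orbits after finitely many steps. It is usually studied for the two one-sided orbits of a discontinuity, as a parameter varies. Symmetric doubling maps are treated in this way in \cite{dajani_kalle}, and a family with one increasing and one decreasing branch in \cite{bcmp}. For the maps $\beta u+\alpha\ (\text{mod}\ 1)$ see \cite{bck}, \cite{bruin_keszthelyi} and \cite{sun_li_ding}; examples with Salem slope appear in \cite{bck}. We take our approach from the work of Dajani and Sanderson on symmetric golden maps (\cite{dajani_sanderson}). They follow the \emph{difference} of the two orbits through a graph labelled by the digits, so that matching corresponds to a path ending at $0$, and they recover the two expansions from this path. In their setting the graph has four vertices.

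For a Salem number the graph is infinite, because the conjugates of the difference in the unimodular embeddings are not contracted; compare the random walk model of \cite{boyd96}. We use this to our advantage. By choosing the edges suitably, these conjugates can be steered to within a bounded distance of any target, so that only finitely many errors are possible. One word can absorb all of these errors, provided the problem has already been solved for an alphabet twice as large. This gives a downward induction on the alphabet. Finally, since $\beta$ is conjugate to $1/\beta$, paths can be reversed, and a path leaving the given difference can be joined to a path arriving at $0$.

Two ingredients have precedents. Digits are chosen so as to control conjugates on the unit circle in \cite{akiyama_komornik}, \cite{atz} and \cite{vavra}, either to make them unbounded or, with a sufficiently large alphabet, to keep them bounded. The one-at-a-time construction in Lemma \ref{translate} is modelled on the usual construction of a synchronising word, and on the way (W) is applied in \cite{akiyama}.

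The paper is organised as follows. The graph of differences is introduced in \S\ref{graph}. In \S\ref{words} we single out the paths which come from pairs of greedy expansions, in \S\ref{steering} we steer the conjugates, and in \S\ref{halving} we carry out the induction and prove Theorem \ref{digit_thm}. Theorems \ref{main_thm} and \ref{freq_thm} are proven in \S\ref{dense} and \S\ref{frequency}, respectively. The proof of one technical lemma is given in an appendix (\S\ref{appendix}).

\section{The graph of differences}\label{graph}

Fix a Salem number $\beta$ of degree $d=2s+2$. Its conjugates are $\beta$, $1/\beta$ and $s\ge1$ pairs $\gamma_i,\overline{\gamma_i}$ on the unit circle (\cite{salem}). In particular $\beta$ is a unit, and $\Lambda:=\Z[\beta]=\Z[1/\beta]$. For $x\in\Lambda$, let $x^*\in\Lambda$ be the image of $x$ under $\beta\mapsto1/\beta$, and let $Z(x)\in\mathbb C^s$ be the vector of its images under $\beta\mapsto\gamma_i$, $1\le i\le s$. Set
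\[\rho(x):=-x^*/\beta,\qquad \Gamma:=\operatorname{diag}(\gamma_1,\dots,\gamma_s),\qquad \one:=(1,\dots,1)\in\mathbb C^s.\]
Then $\rho$ is an additive involution of $\Lambda$, and $\Gamma$ is an isometry of the Euclidean space $\mathbb C^s=\R^{2s}$. Only finitely many $x\in\Lambda$ satisfy given bounds on $|x|$, $|\rho(x)|$ and $|Z(x)|$. If the bound on $Z(x)$ is dropped, the situation is quite different:

\begin{lem}\label{density}
The set $\{(x,\rho(x))\ |\ x\in\Lambda\}$ is dense in $\R^2$.
\end{lem}
\begin{proof}
This set is a subgroup of rank $d>2$, so the identity component of its closure is a non-zero linear subspace. The subspace is invariant under $\operatorname{diag}(\beta,1/\beta)$, and hence is $\R^2$ or a coordinate axis. In the latter case the projection of the group to the other axis would be discrete. But both projections equal $\Lambda$, which is dense in $\R$.
\end{proof}

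The \textit{graph of differences} has vertex set $\Lambda$ and an edge $x\xrightarrow{\epsilon}\beta x-\epsilon$ for each $x\in\Lambda$ and $\epsilon\in\Z$. Note that if $u$ and $u+x$ have first digits $k$ and $k'$, then $x\xrightarrow{k'-k}T(u+x)-T(u)$. The \textit{valuation} of a word $\bw=w_1\cdots w_n$ of integers is $v(\bw):=\sum_{j=1}^nw_j\beta^{-j}$. There is a path $x\xrightarrow{\bw}y$ with label $\bw$ if and only if
\[x=v(\bw)+\beta^{-n}y.\]
Let $\widetilde\bw:=w_n\cdots w_1$ denote the reversed word. Since $y=\beta x-\epsilon$ is equivalent to $\rho(x)=\beta\rho(y)-\epsilon$, we have
\begin{equation}\label{reversal}
x\xrightarrow{\bw}y\qquad\text{if and only if}\qquad\rho(y)\xrightarrow{\widetilde\bw}\rho(x).
\end{equation}

The \textit{nearest step} from $x$ is the edge whose label is the integer nearest to $\beta x$. Its endpoint is denoted $r(x)$ and belongs to
\[\cC:=\Lambda\cap[-1/2,1/2].\]
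A word is a \textit{$k$-word} if all of its letters have modulus at most $k$, and $\Sigma_k$ is the set of valuations of $k$-words.

\subsection{Good and tame words}\label{words}

Put
\[\delta:=\|\beta\|,\qquad b:=\lfloor\beta\rfloor,\qquad \{\beta\}:=\beta-b,\qquad t:=\lfloor\beta\{\beta\}\rfloor.\]
In this subsection we assume (\ref{hyp}), which reads $\beta\delta^{2s}>12^{2s}$. Since $\delta\le1/2$ and $\delta\le\{\beta\}\le1-\delta$, it gives
\begin{equation}\label{sizes}
\beta>24^{2s},\qquad\beta\delta>288,\qquad\beta\delta-1<t\le b.
\end{equation}

A word $\bu$ of length $n$ is \textit{full} if the interval $\Delta(\bu):=[v(\bu),v(\bu)+\beta^{-n})$ is contained in $[0,1)$ and the greedy digits of each of its points begin with $\bu$. In this case $T^n$ maps $\Delta(\bu)$ affinely onto $[0,1)$, and the digits of $v(\bu)$ are $\bu0^\infty$. Concatenations of full words are full. The one-letter words $k$ with $0\le k<b$ are full, and so are the two-letter words $bk$ with $0\le k<t$.

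\begin{defn}
A $b$-word is \textit{good} if each letter $b$ is followed by a letter less than $t$, and each letter $-b$ is followed by a letter greater than $-t$. In particular, its last letter is not $\pm b$. A word $\bw$ is \textit{tame} if both $\bw$ and $\widetilde\bw$ are good.
\end{defn}

Concatenations of good words are good, and likewise for tame words. Every $(b-1)$-word is tame. Let $\bw^+$ and $\bw^-$ be the words with letters $\max\{w_j,0\}$ and $\max\{-w_j,0\}$, respectively.

\begin{lem}\label{good_full}
If $\bw$ is good, then $\bw^+$ and $\bw^-$ are full. If in addition $v(\bw)=0$, then every letter of $\bw$ is $0$.
\end{lem}
\begin{proof}
Both words split into blocks $k$ with $0\le k<b$ and $bk$ with $0\le k<t$, so they are full. If $v(\bw)=0$, then $\bw^+0^\infty$ and $\bw^-0^\infty$ are the greedy digits of the same number. Thus $\bw^+=\bw^-$.
\end{proof}

Theorems \ref{main_thm} and \ref{digit_thm} will be proven side by side. For the remainder of \S\ref{graph} we work in either of the following settings, each of which specifies an integer $m$, a set of words $\cW$, a subset $\cC'\subset\cC$ and a word $\bw_0$.
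\begin{enumerate}
\item[(A)] The Salem number $\beta$ is arbitrary, $m:=\lceil\beta\rceil$, $\cW$ is the set of $m$-words, $\cC':=\cC$, and $\bw_0$ is the empty word.
\item[(B)] The Salem number $\beta$ satisfies (\ref{hyp}), $m:=b-1$, $\cW$ is the set of tame words, $\cC':=\cC\setminus v(\cW)$, and $\bw_0$ is the three-letter word $a\,b\,(-1)$, where $a$ is the integer nearest to $\beta\{\beta\}$.
\end{enumerate}
In both settings, $\cW$ contains all $m$-words and is closed under concatenation and reversal. The word $\bw_0$ and all words in $\cW$ are $2m$-words. Moreover $m\ge3\beta/4+1/2$, so
\begin{equation}\label{nearest}
\text{the nearest step from any $x$ with $|x|\le3/4$ has a label of modulus at most $m$.}
\end{equation}

The role of $\bw_0$ is to provide the last few edges of a path to $0$.

\begin{lem}\label{seed}
We have $\rho(v(\bw_0))\in\cC'$. In setting (B), the word $\bw_0$ is good.
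\end{lem}
\begin{proof}
In setting (A), $\rho(v(\bw_0))=0\in\cC'$. In setting (B), (\ref{sizes}) gives $0\le a\le\beta(1-\delta)+1/2<b$, so $\bw_0$ is good. We compute
\[\rho(v(\bw_0))=-(a\beta+b\beta^2-\beta^3)/\beta=\beta\{\beta\}-a\in\cC.\]
Suppose that this number equals $v(\bw)$ for a tame word $\bw$. By (\ref{reversal}), there is a path $0\xrightarrow{\widetilde\bw}v(\bw_0)\xrightarrow{\bw_0}0$. Then $\widetilde\bw\bw_0$ is a good word with valuation $0$ and last letter $-1$, contradicting Lemma \ref{good_full}.
\end{proof}

\subsection{Steering the conjugates}\label{steering}

To stay within $\cW$ while keeping as much freedom as possible, we use the following edges.

\begin{defn}
In setting (A), an edge $x\xrightarrow{\epsilon}y$ is \textit{legal} if $|y|\le1$. In setting (B), it is \textit{legal} if
\[|y|\le(b-1)/\beta,\qquad\text{or}\qquad|y|\le b/\beta\ \text{ and }\ |\epsilon|<t.\]
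A \textit{legal path} is a path of legal edges which begins in $\cC$.
\end{defn}

Nearest steps are legal in both settings.

\begin{lem}\label{legal_labels}
Let $x_0\xrightarrow{\epsilon_1}x_1\xrightarrow{\epsilon_2}\cdots\xrightarrow{\epsilon_n}x_n$ be a legal path with $x_{n-1}\in\cC$. Then $\epsilon_1\cdots\epsilon_n\in\cW$. In setting (B), a legal path beginning in $\cC'$ never visits $0$.
\end{lem}
\begin{proof}
We have $\epsilon_j=\beta x_{j-1}-x_j$. In setting (A) this gives $|\epsilon_j|\le\beta+1$, and hence $|\epsilon_j|\le\lceil\beta\rceil$.

In setting (B) it gives $|\epsilon_j|<b+1$. Suppose $\epsilon_j=b$ (the case $\epsilon_j=-b$ is symmetric). Then $x_{j-1}>(b-1)/\beta>1/2$, so $1<j<n$, and legality of the previous edge gives $|\epsilon_{j-1}|<t$. Also $x_j=\beta x_{j-1}-b\le0$, so $\epsilon_{j+1}=\beta x_j-x_{j+1}<1\le t$. Thus the label is tame.

Finally, if a legal path from $x_0$ reaches $0$, then appending the edge $0\xrightarrow{0}0$ shows that $x_0\in v(\cW)$.
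\end{proof}

A vertex typically has two legal successors, one of each sign. The next lemma says that this freedom suffices to control a certain twisted sum. Its proof, which is where the full strength of (\ref{hyp}) is needed, is given in the appendix.

\begin{lem}\label{technical}
There is a constant $C_0$, depending only on $\beta$, with the following property. For each $x_0\in\cC'$ and $V\in\mathbb C^s$ there is an infinite legal path $x_0\to x_1\to\cdots$ such that
\[\Big|\sum_{j=0}^{n-1}x_j\Gamma^{-j}\one-V\Big|\le C_0\qquad\text{for all sufficiently large }n.\]
\end{lem}

\begin{prop}\label{steer}
There is a constant $C$, depending only on $\beta$, such that for each $x\in\cC'$ and $z\in\mathbb C^s$ there is a path $x\xrightarrow{\bw}y$ with
\[\bw\in\cW,\qquad y\in\cC,\qquad|\rho(y)|\le C\qquad\text{and}\qquad|Z(y)-z|\le C.\]
\end{prop}
\begin{proof}
Along any path $x=x_0\xrightarrow{\epsilon_1}x_1\xrightarrow{\epsilon_2}\cdots$ we have $Z(x_{j+1})=\Gamma Z(x_j)-(\beta x_j-x_{j+1})\one$, that is,
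\[Z(x_{j+1})-x_{j+1}\one=\Gamma\big(Z(x_j)-x_j\one\big)+x_j(\Gamma-\beta I)\one.\]
By induction,
\begin{equation}\label{Z_formula}
\Gamma^{-n}\big(Z(x_n)-x_n\one\big)=Z(x)-x\one+(I-\beta\Gamma^{-1})\sum_{j=0}^{n-1}x_j\Gamma^{-j}\one.
\end{equation}
Apply Lemma \ref{technical} with $V:=(I-\beta\Gamma^{-1})^{-1}(z-Z(x)+x\one)$. Since $\Gamma$ is a rotation, there are arbitrarily large $n$ with $|\Gamma^nz-z|\le1$. For such an $n$, follow the path of the lemma for $n-2$ steps and then take two nearest steps. Call the label $\bw$ and the endpoint $y$. Then $y\in\cC$, and $\bw\in\cW$ by Lemma \ref{legal_labels}.

For large $n$, the sum in (\ref{Z_formula}) along this path is within $C_0+2\sqrt s$ of $V$. Hence $|Z(y)-\Gamma^nz|$, and so also $|Z(y)-z|$, is bounded in terms of $\beta$ alone. Finally, (\ref{reversal}) gives $\rho(y)=v(\widetilde\bw)+\beta^{-n}\rho(x)$, which has modulus at most $2m/(\beta-1)+1$ for large $n$.
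\end{proof}

\subsection{Halving the alphabet}\label{halving}

Proposition \ref{steer} reaches a target only up to a bounded error. We now remove this error, beginning with the observation that it is harmless for large alphabets.

\begin{lem}\label{large_alphabet}
We have $\cC\subset\Sigma_k$ for all sufficiently large $k$.
\end{lem}
\begin{proof}
Note that $\cC\setminus\cC'\subset\Sigma_{2m}$. By Proposition \ref{steer} with $z=0$, each $x\in\cC'$ is joined by a $2m$-word to an element of a fixed finite subset of $\Lambda$. Since $\Lambda=\beta^{-1}\Z[1/\beta]$, each element of this finite set is the valuation of some word of integers.
\end{proof}

\begin{lem}\label{translate}
Let $k\ge m$, and suppose that $\cC\subset\Sigma_{2k}$. Then for each finite set $F\subset\Lambda\cap[-5/8,5/8]$ there is some $\xi\in\Lambda$ with $|\xi|\le1/16$ and $\xi+F\subset\Sigma_k$.
\end{lem}
\begin{proof}
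Write $F=\{E_1,\dots,E_N\}$ and set $\xi_0:=0$. Suppose that $i<N$, that $|\xi_i|\le i/(16N)$, and that $\xi_i+E_1,\dots,\xi_i+E_i$ are valuations of $k$-words. Choose $n\ge1$ exceeding the lengths of these words and so large that $\beta^{-n}k/(\beta-1)\le1/(16N)$. By (\ref{nearest}), taking $n$ nearest steps gives
\[\xi_i+E_{i+1}=v(\bu)+\beta^{-n}y\]
for a $k$-word $\bu$ of length $n$ and some $y\in\cC$. Since $\Sigma_{2k}=\Sigma_k-\Sigma_k$, there are $k$-words $\bp,\bq$ with $y=v(\bp)-v(\bq)$. Put $\xi_{i+1}:=\xi_i+\beta^{-n}v(\bq)$. Then $|\xi_{i+1}|\le(i+1)/(16N)$ and
\[\xi_{i+1}+E_{i+1}=v(\bu\bp)\in\Sigma_k.\]
For $j\le i$, a $k$-word for $\xi_{i+1}+E_j$ is obtained by padding the word for $\xi_i+E_j$ with zeros to length $n$ and appending $\bq$. We may thus take $\xi:=\xi_N$.
\end{proof}

\begin{prop}\label{join}
Let $k\ge m$, and suppose that $\cC\subset\Sigma_{2k}$. Then for each $x\in\cC'$ there are $\bw,\bw'\in\cW$ and a $k$-word $\bu$ such that $x=v(\bw\bu\bw'\bw_0)$.
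\end{prop}
\begin{proof}
With $C$ as in Proposition \ref{steer}, consider the finite set
\[F:=\{E\in\Lambda\ |\ |E|\le5/8,\ |\rho(E)|\le C+1,\ |Z(E)|\le C\},\]
which contains $0$. Let $\xi$ be as in Lemma \ref{translate}, and choose $k$-words $\bu_E$ with $v(\bu_E)=\xi+E$ for $E\in F$. Put $A:=k/(\beta-1)+1$. Padding with zeros, we may assume that these words have a common length $L$ with $\beta^{-L}A\le1/16$. Let $U\subset(-A,A)$ be the open interval of radius $\beta^{-L}$ centred at $v(\widetilde\bu_0)$.

We claim that if $h\in\Lambda$ satisfies $h\in U$ and $\rho(h)\in U$, then every $x\in\cC'$ is joined to $h$ by a path with label $\bw\bu_E$, for some $\bw\in\cW$ and $E\in F$. Indeed, set $g:=\xi+\beta^{-L}h$, so that $|g|\le1/8$ and $g\xrightarrow{\bu_0}h$. By (\ref{reversal}),
\[|\rho(g)|=\beta^L\,|\rho(h)-v(\widetilde\bu_0)|<1.\]
Proposition \ref{steer} with $z=Z(g)$ therefore gives a path $x\xrightarrow{\bw}y$ with $\bw\in\cW$ and $E:=y-g\in F$. Then
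\[y=\xi+E+\beta^{-L}h=v(\bu_E)+\beta^{-L}h,\]
so $y\xrightarrow{\bu_E}h$ and the claim holds.

By Lemma \ref{density}, such an $h$ exists. As $\rho$ is an involution, $\rho(h)$ satisfies the same two conditions. By Lemma \ref{seed} and the claim, there are paths
\[x\xrightarrow{\bw\bu_E}h\qquad\text{and}\qquad\rho(v(\bw_0))\xrightarrow{\bw''\bu_{E'}}\rho(h)\]
with $\bw,\bw''\in\cW$ and $E,E'\in F$. Reversing the second path by (\ref{reversal}) gives
\[x\xrightarrow{\bw\bu_E}h\xrightarrow{\widetilde\bu_{E'}\widetilde\bw''}v(\bw_0)\xrightarrow{\bw_0}0.\]
The result follows with $\bu:=\bu_E\widetilde\bu_{E'}$ and $\bw':=\widetilde\bw''$.
\end{proof}

We can now prove the main result of this section:

\begin{thm}\label{paths_to_zero}
In setting (A), every $x\in\cC$ is the valuation of a $\lceil\beta\rceil$-word. In setting (B), every $x\in\cC$ is the valuation of a good word.
\end{thm}
\begin{proof}
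Recall that $\bw_0$ and the words in $\cW$ are $2m$-words, and that $\cC\setminus\cC'\subset v(\cW)$. Hence for $k\ge2m$, Proposition \ref{join} shows that $\cC\subset\Sigma_{2k}$ implies $\cC\subset\Sigma_k$. By Lemma \ref{large_alphabet}, we have $\cC\subset\Sigma_{2^jm}$ for some $j\ge1$, and downward induction on $j$ gives $\cC\subset\Sigma_{2m}$.

Now apply Proposition \ref{join} once more, with $k=m$. Since $m$-words belong to $\cW$, every $x\in\cC$ equals $v(\bw)$ or $v(\bw\bw_0)$ for some $\bw\in\cW$. In setting (A) these are $\lceil\beta\rceil$-words, and in setting (B) they are good by Lemma \ref{seed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{digit_thm}]
For $x\in\Lambda$ and large $N$ we have $\beta^{-N}x\in\cC$, so the first statement follows from Theorem \ref{paths_to_zero}. For the second, put $\kappa:=1-(b-1)/(\beta-1)>0$. Suppose that $x=\sum_{j=q}^p\epsilon_j\beta^j$ with integers $|\epsilon_j|\le b-1$ and $\epsilon_p\epsilon_q\ne0$. Then $|x|\ge\kappa\beta^p$ and $|x^*|\ge\kappa\beta^{-q}$, so $|xx^*|\ge\kappa^2$. By Lemma \ref{density}, some non-zero $x\in\Lambda$ violates this inequality.
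\end{proof}

\section{Matching and weak finiteness}\label{consequences}

We return to the map $T$ and convert the paths of Theorem \ref{paths_to_zero} into pairs of greedy expansions.

\subsection{Matching on a dense set}\label{dense}

Assume (\ref{hyp}). We first show that any two orbits at a distance in $\Lambda$ can, after a small common perturbation, be brought to a position where their digits are unconstrained and their difference lies in $\cC$.

\begin{lem}\label{entry}
Let $D\in\Lambda$, and let $J$ be a non-empty open interval with $J,J+D\subset[0,1)$. Then there are full words $\bp,\bq$ of the same length $N$ and some $x\in\cC$ such that
\[\Delta(\bq)\subset J\qquad\text{and}\qquad D=v(\bp)-v(\bq)+\beta^{-N}x.\]
\end{lem}
\begin{proof}
Let $J_n\subset J$ be an open interval such that the first $n$ digits are constant on $J_n$ and on $J_n+D$, starting with $J_0:=J$. The images of these two intervals under $T^n$ have the same length $\ell_n:=\beta^n|J_n|$. If $\ell_n<4/\beta$, then each image contains at most four multiples of $1/\beta$. The next digits therefore cut $J_n$ into at most nine intervals, and we can choose $J_{n+1}$ with $\ell_{n+1}\ge\beta\ell_n/9$. Since $\beta>9$, there is some $n$ with $\ell_n\ge4/\beta$.

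For this $n$, write $T^n(J_n)=(\alpha,\alpha+\ell_n)$ and $T^n(J_n+D)=(\alpha',\alpha'+\ell_n)$, and let $\bq'$ and $\bp'$ be the respective words of digits. Then $D=v(\bp')-v(\bq')+\beta^{-n}(\alpha'-\alpha)$. Let $k$ be the integer in $(\beta\alpha+1,\beta\alpha+2]$, and let $k'$ be an integer nearest to $k+\beta(\alpha'-\alpha)$. Then
\[[k/\beta,(k+1)/\beta)\subset T^n(J_n)\qquad\text{and}\qquad[k'/\beta,(k'+1)/\beta)\subset T^n(J_n+D).\]
Hence $\bq:=\bq'k$ and $\bp:=\bp'k'$ are full, and $\Delta(\bq)\subset J_n$. The required equality holds with $N:=n+1$ and $x:=\beta(\alpha'-\alpha)+k-k'$. Finally $|x|\le1/2$, and the equality shows that $x\in\Lambda$.
\end{proof}

We are now ready to prove Theorem \ref{main_thm}:

\begin{proof}[Proof of Theorem \ref{main_thm}]
Let $D$ and $J$ be as in Lemma \ref{entry}, and take $\bp$, $\bq$ and $x$ from that lemma. By Theorem \ref{paths_to_zero}, there is a good word $\bw$ with $x=v(\bw)=v(\bw^+)-v(\bw^-)$. By Lemma \ref{good_full}, the words $\bp\bw^+$ and $\bq\bw^-$ are full. They have the same length $n$, and
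\begin{equation}\label{matching_words}
D=v(\bp\bw^+)-v(\bq\bw^-).
\end{equation}
Thus translation by $D$ maps the interval $\Delta(\bq\bw^-)\subset J$ onto $\Delta(\bp\bw^+)$. For each $u\in\Delta(\bq\bw^-)$,
\[T^n(u+D)=\beta^n\big(u+D-v(\bp\bw^+)\big)=\beta^n\big(u-v(\bq\bw^-)\big)=T^n(u).\]
Since $J$ was arbitrary, the second statement of the theorem follows.

For the first, let $x_0\in\Lambda\cap[0,\infty)$ and $\varepsilon>0$. Choose $M\ge0$ with $D:=\beta^{-M}x_0<1$, and apply the above to $J:=(0,\min\{\beta^{-M}\varepsilon,1-D\})$. The numbers $y:=\beta^Mv(\bp\bw^+)$ and $z:=\beta^Mv(\bq\bw^-)$ belong to $\Fin(\beta)$. By (\ref{matching_words}) we have $x_0=y-z$, and $z<\varepsilon$ since $v(\bq\bw^-)\in J$.
\end{proof}

\begin{eg}
For an integer $n\ge300$, let $\beta$ be the largest root of
\[X^4-2nX^3+(n+2)X^2-2nX+1.\]
The roots of $Y^2-2nY+n$ are $\beta+1/\beta$ and $\lambda:=n-\sqrt{n^2-n}\in(0.5,0.501)$, so $\beta$ is a Salem number of degree four. From $\beta=2n-\lambda-1/\beta>599$ we find $\|\beta\|>0.497>12/\sqrt\beta$. Hence $\beta$ is weakly finitary.
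\end{eg}

\subsection{Frequency of weakly finitary Salem numbers}\label{frequency}

It remains to see how often (\ref{hyp}) holds. We use three known results.
\begin{enumerate}
\item[(i)] Every positive power of a Salem number is a Salem number of the same degree (\cite{salem}).
\item[(ii)] If $\alpha>1$ is algebraic, $0<\ell<1$ and $\|\alpha^n\|<\ell^n$ for infinitely many $n$, then some power of $\alpha$ is a Pisot number (Theorem 1 of \cite{corvaja_zannier}).
\item[(iii)] The number of Salem numbers of degree $2s+2$ in $(1,H]$ is asymptotic to a positive constant times $H^{s+1}$ (\cite{gotze_gusakova}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{freq_thm}]
Let $\beta$ be a Salem number of degree $d=2s+2$. By (i), no power of $\beta$ is Pisot. Applying (ii) with $\ell=\beta^{-1/(4s)}$, we obtain
\[\|\beta^n\|\ge\beta^{-n/(4s)}>12(\beta^n)^{-1/(2s)}\]
for all large $n$. By (i) and Theorem \ref{main_thm}, these powers are weakly finitary.

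Now fix $d$, and suppose that $\beta\le H$ fails (\ref{hyp}). All implied constants below depend only on $d$. The number $\beta$ is determined by the minimal polynomial
\[Y^{s+1}-a_1Y^s+a_2Y^{s-1}-\cdots\pm a_{s+1}\in\Z[Y]\]
of $\beta+1/\beta$, whose other roots are the numbers $\gamma_i+\overline{\gamma_i}\in(-2,2)$. Let $\sigma$ be the sum of these other roots. Each $a_i$ is $O(H)$, and
\[a_1=\beta+1/\beta+\sigma,\qquad a_2=a_1\sigma+O(1).\]
The first equality gives $\|\sigma\|\le\|\beta\|+1/\beta=O(\beta^{-1/(2s)})$. By the second, $a_2-ka_1=O(H^{1-1/(2s)})$ for some integer $k$ with $|k|\le2s$. There are thus $O(H^{1-1/(2s)})$ possibilities for $a_2$ once $a_1$ is given, and $O(H^{s+1-1/(2s)})$ possibilities for $\beta$. The result follows from (iii) and Theorem \ref{main_thm}.
\end{proof}

\section{Appendix: proof of the technical lemma}\label{appendix}

Here we prove Lemma \ref{technical}, in both settings (A) and (B). For a unit vector $e\in\R^{2s}$, put
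\[g_j:=\langle e,\Gamma^{-j}\one\rangle\qquad\text{and}\qquad N_j:=\max_{1\le i\le2s}|g_{j+i}|,\]
where $\langle\cdot,\cdot\rangle$ is the real inner product. The sequence $(g_j)$ satisfies the linear recurrence with characteristic polynomial $\prod_i(X-\gamma_i)(X-\overline{\gamma_i})$. This polynomial is monic with constant term $1$, and the moduli of its coefficients sum to at most $B:=4^s$. Hence
\begin{equation}\label{recurrence}
|g_{j-l}|\le B^{l+1}N_j\ \ \text{for }l\ge0,\qquad\text{and}\qquad|g_{j+2s+1}|\le BN_j.
\end{equation}
The $2s$ roots are distinct, so by Vandermonde's determinant the vectors $\Gamma^{-i}\one$, $1\le i\le2s$, span $\R^{2s}$. As $\Gamma$ is an isometry, there is some $c_0>0$, independent of $e$ and $j$, with
\begin{equation}\label{spanning}
N_j\ge c_0.
\end{equation}

In setting (A), call every vertex \textit{free}. In setting (B), call $x$ \textit{free} if $r(x)\ne0$ and the edges from $x$ to both $r(x)$ and $r(x)-\operatorname{sgn}r(x)$ are legal. In both settings, a free vertex has a positive legal successor, a negative legal successor, and two legal successors which differ by $1$. Each of its successors has modulus at least $|r(x)|$. In setting (B), the definition of legality and (\ref{sizes}) give:
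\begin{enumerate}
\item[(a)] if $|r(x)|\ge2/\beta$, and in particular if $|r(x)|\ge\delta/2$, then $x$ is free;
\item[(b)] if $|x|\le\delta/2$ and $|r(x)|\ge\{\beta\}/\beta$, then $x$ is free;
\item[(c)] if $x$ is free, then $|r(x)|\ge\{\beta\}/\beta$.
\end{enumerate}
For (a) we use $1-2/\beta<(b-1)/\beta$. For (b) and (c) we use $1-\{\beta\}/\beta=b/\beta$, and in (b) both labels have modulus less than $\beta\delta/2+1<t$.

From a free vertex one can always make progress in the direction $e$:

\begin{lem}\label{gain}
A legal path ending at a free vertex $x_k$ can be extended by $i$ legal edges, $1\le i\le2s$, so that $x_{k+i}\ne0$ and
\[\sum_{l=1}^ix_{k+l}\,g_{k+l}\ge(\delta/6)^{2s-1}N_k\,M,\qquad\text{where }M:=\max\{|r(x_k)|,|x_{k+1}|,\dots,|x_{k+i}|\}.\]
\end{lem}
\begin{proof}
Put $\tau_l:=(\delta/6)^{2s-l}N_k$ for $1\le l\le2s$. Since each $\tau_l\le N_k$, there is a least $i\in\{1,\dots,2s\}$ with $|g_{k+i}|\ge\tau_i$.

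If two vertices $y,y'$ differ by $1$, then $|r(y)|+|r(y')|\ge\|\beta\|=\delta$. Thus every free vertex has a legal successor $y$ with $|r(y)|\ge\delta/2$, and this successor is again free. Choose $x_{k+1},\dots,x_{k+i-1}$ in this way, and then choose a non-zero legal successor $x_{k+i}$ with the same sign as $g_{k+i}$.

If $i=1$, then $M=|x_{k+1}|$ and the sum is at least $\tau_1M$. If $i>1$, then $|x_{k+i}|\ge|r(x_{k+i-1})|\ge\delta/2$, and the sum is at least
\[\frac\delta2\,\tau_i-\sum_{l=1}^{i-1}\tau_l\ge3\tau_{i-1}-2\tau_{i-1}\ge\tau_1\ge\tau_1M.\qedhere\]
\end{proof}

In setting (B) the path may also pass through vertices which are not free, and the resulting losses must be set against this gain. Call a vertex $x$ \textit{ready} if it is free or $|x|\le\delta/2$. By (a), if $x$ is not ready, then $|r(x)|<2/\beta\le\delta/2$, so $r(x)$ is ready.

\begin{lem}\label{round}
There is some $c>0$, depending only on $\beta$, with the following property. For each unit vector $e$, a legal path which begins in $\cC'$ and ends at a ready vertex $x_n$ can be extended to a legal path ending at a ready vertex $x_{n'}$ such that
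\[0<S:=\sum_{j=n+1}^{n'}|x_j|\le d\qquad\text{and}\qquad\sum_{j=n+1}^{n'}x_jg_j\ge cS.\]
\end{lem}
\begin{proof}
In setting (A) this follows from Lemma \ref{gain} and (\ref{spanning}), since $S\le2sM$. In setting (B), recall from Lemma \ref{legal_labels} that the path cannot visit $0$. We extend it in three stages.

\begin{enumerate}
\item[(i)] Take nearest steps until a free vertex $x_k$, $k\ge n$, is reached. We check that this happens, and bound the loss when $k>n$. If $x_{j-1}$ is not free and $|x_{j-1}|\le\delta/2$, then (b) gives $|x_j|<\{\beta\}/\beta\le\delta/2$. By induction, each vertex $x_j$, $j>n$, of this stage satisfies $|\beta x_j|<\{\beta\}\le1-\delta$. Hence either $r(x_j)=\beta x_j$, or $|r(x_j)|>\delta$ and $x_j$ is free.

It follows that $x_{j+1}=\beta x_j$ as long as $j>n$ and $x_j$ is not free. Since $x_{n+1}\ne0$, the stage ends. If $k>n$, the same alternative gives $|r(x_k)|\ge\delta\beta|x_k|$. Using (\ref{recurrence}) and $\beta\ge2B$, we find
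\[\sum_{j=n+1}^k|x_jg_j|\le|x_k|\sum_{l\ge0}\beta^{-l}B^{l+1}N_k\le2BN_k|x_k|\le\frac{2BN_k}{\delta\beta}\,|r(x_k)|.\]
Moreover $\sum_{j=n+1}^k|x_j|\le1$.

\item[(ii)] Extend the path to $x_{k+i}$ as in Lemma \ref{gain}, and let $M$ be as in that lemma.

\item[(iii)] If $x_{k+i}$ is ready, stop. Otherwise take one nearest step, which ends at a ready vertex. In this case $|x_{k+i}|>\delta/2$ and $|x_{k+i+1}|<2/\beta$, so (\ref{recurrence}) gives
\[|x_{k+i+1}\,g_{k+i+1}|\le\frac{2BN_k}{\beta}\le\frac{4BN_k}{\delta\beta}\,|x_{k+i}|.\]
\end{enumerate}

Altogether $0<S\le1+2s+1=d$, and
\[\sum_{j=n+1}^{n'}x_jg_j\ge\left(\Big(\frac\delta6\Big)^{2s-1}-\frac{6B}{\delta\beta}\right)N_kM.\]
The expression in large parentheses is positive if and only if $\beta\delta^{2s}>6^{2s}B=12^{2s}$, which is (\ref{hyp}). By (\ref{spanning}) and (c), we have $N_kM\ge c_0\{\beta\}/\beta$. The sum is therefore bounded below by a positive constant depending only on $\beta$, and the result follows since $S\le d$.
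\end{proof}

\begin{proof}[Proof of Lemma \ref{technical}]
After at most one nearest step, the path from $x_0$ is at a ready vertex. We extend it indefinitely by repeated use of Lemma \ref{round}, calling each extension a \textit{round}. Put $V_n:=\sum_{j=0}^nx_j\Gamma^{-j}\one$. For a round beginning at $x_n$, let $R:=|V-V_n|$, and choose the unit vector $e$ with $V-V_n=Re$.

Throughout the round, $V_j$ stays within distance $\sqrt s\,S\le\sqrt s\,d$ of $V_n$. At its end,
\[|V-V_{n'}|^2\le R^2-2cRS+sS^2\le R^2-S(2cR-sd).\]
Thus if $R\ge R_0:=sd/c$, the round decreases the squared distance to $V$ by at least $sdS$.

The sum of $S$ over all rounds is infinite. Indeed, otherwise $x_j\to0$, so the integer labels $\beta x_j-x_{j+1}$ eventually vanish. Then $x_{j+1}=\beta x_j$, and hence $x_j=0$, for all large $j$. This is impossible since $S>0$ in each round.

Consequently some round begins with $R<R_0$. By induction, all later rounds begin with $R\le R_0+\sqrt s\,d$. The lemma follows with $C_0:=R_0+2\sqrt s\,d$.
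\end{proof}

\end{document}
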